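\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bzero}{\boldsymbol{0}}

\begin{document}

\title{Divisibility of Trace Codes without Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
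\maketitle

\begin{abstract}
The $p$-adic valuation of a linear code is the exponent of the largest power of $p$ dividing all of its weights. Huang, Deng and Hu recently determined this valuation for an arbitrary trace code in terms of a generator matrix over the extension field. Their proof rests on Stickelberger's theorem on Gauss sums. In this paper, we prove their criterion in full from the multinomial theorem, Legendre's formula and a double count. The multinomial theorem gives a lower bound for the valuation, and a second application of the same bound shows that it is sharp. As a consequence, their derivations of Ward's criterion and of the Delsarte--McEliece theorem no longer require Gauss sums.
\end{abstract}

\section{Introduction}

By the Chevalley--Warning theorem, the number of zeros in $\F_q^k$ of a polynomial of degree $d$, where $1\le d<k$ and $q=p^e$, is a multiple of the prime $p$. Ax \cite{Ax} improved the divisor to $q^{\lceil k/d\rceil-1}$. He expressed the number of zeros through Gauss sums, whose valuations are given by Stickelberger's theorem. Wan \cite{Wan} later showed that estimates of this kind also follow by lifting to characteristic zero and expanding a high power with the multinomial theorem.

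In coding theory, Ax's theorem is a statement about the weights of generalized Reed--Muller codes. For a linear code $C$ over $\F_q$, the quantity of interest is its \emph{$p$-adic valuation}
\[
\nu_p(C)=\min_{c\in C}\nu_p(\wt(c)).
\]
McEliece \cite{McEliece} computed it for semisimple cyclic codes over prime fields, and Delsarte and McEliece \cite[Theorem 1.1]{DM} for all semisimple Abelian codes. By polarizing the weight function, Ward \cite[Theorem 5.3]{Ward} expressed $\nu_p(C)$ in terms of an additive spanning set of $C$, and deduced Ax's theorem without Gauss sums.

Huang, Deng and Hu \cite[Theorem 9]{HDH} unified these results in a criterion for trace codes, which is Theorem~\ref{thm:main} below. Their proof, the only one we know of in this generality, follows Ax. It expands the weights in Gauss sums, applies Stickelberger's theorem, and excludes cancellation by a determinant computation.

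Wan's more elementary method has been used close to this problem. Chandler, Sin and Xiang \cite[Section 4]{CSX} applied it to bound from below the invariant factors of the incidence matrices of points and subspaces. To prove their bounds exact, they turned to representation theory and to Stickelberger's theorem. Deng and Zhang \cite[Lemmas 3.1 and 3.3]{DZ} use a similar expansion in their proof of Ward's conjecture on Griesmer codes, where the sharpness half of the criterion is an input. The expansion does not give sharpness directly, because many of its terms contribute to the same monomial function and may cancel.

Our observation is that this cancellation need not be examined. The lower bound remains valid when the columns of a code carry arbitrary $p$-adic integer multiplicities. When the multiplicities are the values of a monomial, it estimates the coefficients of the formula that recovers a moment of the columns from the weights. This estimate is exactly what the reverse inequality requires.

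Section~\ref{sec:prelim} fixes notation and records two facts about digit sums. Section~\ref{sec:criterion} proves the criterion, and Section~\ref{sec:conclusions} compares the proof with the earlier ones.

\section{Preliminaries}\label{sec:prelim}

Let $p$ be a prime, let $e,m,k$ be positive integers, and put $q=p^e$, $Q=q^m$ and $V=\F_Q^k$. Boldface letters stand for tuples, $|\br|$ is the sum of the entries of $\br$, and $[a,b]$ is the set of integers from $a$ to $b$. We use the conventions $0^0=1$ and $\nu_p(0)=\infty$.

\subsection{$p$-adic integers}

Let $\cO=\mathbb{Z}_p[\xi_{Q-1}]$, where $\xi_{Q-1}$ is a primitive $(Q-1)$-st root of unity. This is a discrete valuation ring with maximal ideal $p\cO$ and residue field $\F_Q$, and we normalize its valuation by $\nu_p(p)=1$. The \emph{Teichm\"uller lift} $T(x)$ of $x\in\F_Q$ is the unique root of $X^Q-X$ in $\cO$ that reduces to $x$. The map $T$ is multiplicative; see \cite[Chapter III]{Koblitz} for these facts. For $\bx\in V$ and $\bs\in\mathbb{Z}_{\ge0}^k$, we write
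\[
T(\bx)^{\bs}=\prod_{i=1}^kT(x_i)^{s_i}.
\]

\subsection{Digit sums and power sums}

Let $S_p(a)$ be the sum of the base-$p$ digits of an integer $a\ge0$. Put
\[
\sigma(a)=\frac{S_p(a)}{p-1},\qquad\text{and}\qquad \sigma(\bu)=\sum_i\sigma(u_i)\quad\text{for a tuple }\bu.
\]
Then $\sigma(pa)=\sigma(a)$, $\sigma(q-1)=e$ and $\sigma(Q-1)=em$. Legendre's formula $\nu_p(a!)=a/(p-1)-\sigma(a)$ gives the valuation of a multinomial coefficient:
\begin{equation}\label{eq:legendre}
\nu_p\binom{D}{\bu}=\sigma(\bu)-\sigma(D),\qquad\text{where }D=|\bu|.
\end{equation}
Since binomial coefficients are integers, it follows that $\sigma(a+b)\le\sigma(a)+\sigma(b)$.

For $s>0$, let $\bar s$ be the integer in $[1,Q-1]$ congruent to $s$ modulo $Q-1$, and let $\bar0=0$. We reduce tuples entry by entry, so that $T(\bx)^{\bar\bs}=T(\bx)^{\bs}$ for all $\bx\in V$. The following facts are well known.

\begin{lemma}\label{lem:digits}
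For every $\bs\in\mathbb{Z}_{\ge0}^k$, we have
\[
\textup{(a)}\quad\sigma(\bar\bs)\le\sigma(\bs),\qquad\qquad
\textup{(b)}\quad\nu_p\Big(\sum_{\bx\in V}T(\bx)^{\bs}\Big)\ge emk-\sigma(\bs).
\]
\end{lemma}

\begin{proof}
The sum in (b) factors over the coordinates, so in both parts we may assume $k=1$.

(a) If $s\ge Q$, write $s=aQ+b$ with $0\le b<Q$. Then $a+b$ is a smaller positive integer congruent to $s$ modulo $Q-1$, and $\sigma(a+b)\le\sigma(a)+\sigma(b)=\sigma(s)$. Repeating this step leads to $\bar s$.

(b) The sum is $Q$ if $s=0$, and it is $0$ if $Q-1$ does not divide $s$. In the remaining case $\bar s=Q-1$, so $\sigma(s)\ge em$ by (a) and the bound is trivial.
\end{proof}

\section{Divisibility criterion of trace codes}\label{sec:criterion}

The space $V$ has dimension $mk$ over $\F_q$ and carries the nondegenerate $\F_q$-bilinear form
\[
\langle\ba,\bx\rangle=\Tr_{Q/q}\Big(\sum_{i=1}^k\alpha_ix_i\Big)=\sum_{i=1}^k\sum_{\ell=0}^{m-1}(\alpha_ix_i)^{q^\ell}.
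\]

\begin{definition}
Let $G=(g_{ij})$ be any $k\times n$ matrix over $\F_Q$, with columns $\bg_1,\ldots,\bg_n\in V$. Following \cite{HDH}, we call $G$ a \emph{generalized generator matrix} of the \emph{trace code} $C=\{c(\ba):\ba\in V\}\subseteq\F_q^n$, where
\[
c(\ba)=\big(\langle\ba,\bg_1\rangle,\ldots,\langle\ba,\bg_n\rangle\big).
\]
\end{definition}

Let $w(\ba,\bx)$ be the integer $1$ if $\langle\ba,\bx\rangle\ne0$, and $0$ otherwise. Thus $\wt(c(\ba))=\sum_{j}w(\ba,\bg_j)$. The exponents that occur in the criterion form the set
\[
\cR=\{\br\in[0,Q-1]^k:\ |\br|>0,\ |\br|\equiv0\pmod{q-1}\}.
\]

We begin with a lower bound obtained by Wan's method \cite{Wan}. We state it for an arbitrary function $f$ because it will be used twice.

\begin{lemma}\label{lem:bound}
For every function $f:V\to\cO$ and every $\ba\in V$,
\[
\nu_p\Big(\sum_{\bx\in V}f(\bx)w(\ba,\bx)\Big)\ \ge\
\min_{\bs\in\cR}\Big\{\sigma(\bs)+\nu_p\Big(\sum_{\bx\in V}f(\bx)T(\bx)^{\bs}\Big)\Big\}-e.
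\]
\end{lemma}

\begin{proof}
Denote the right side by $\Theta$. Let $N\ge0$ and $D=(q-1)p^N$, so that $\sigma(D)=e$. The element $L(\bx)=\sum_{i=1}^k\sum_{\ell=0}^{m-1}T(\alpha_ix_i)^{q^\ell}$ reduces modulo $p$ to $\langle\ba,\bx\rangle\in\F_q$, so $L(\bx)^{q-1}\equiv w(\ba,\bx)\pmod p$. Taking $p$-th powers turns a congruence modulo $p^t$, $t\ge1$, into one modulo $p^{t+1}$. Hence
\begin{equation}\label{eq:expansion}
w(\ba,\bx)\equiv L(\bx)^D=\sum_{|\bu|=D}\binom{D}{\bu}T(\ba)^{\bs}\,T(\bx)^{\bar\bs}\pmod{p^{N+1}},
\end{equation}
where $\bu=(u_{i\ell})$ runs over tuples of nonnegative integers and $\bs$ is determined from $\bu$ by $s_i=\sum_\ell u_{i\ell}q^\ell$.

In each term, $\bar\bs\ne\bzero$ and $|\bar\bs|\equiv|\bs|\equiv D\equiv0\pmod{q-1}$, so $\bar\bs\in\cR$. By \eqref{eq:legendre}, the subadditivity of $\sigma$ and Lemma~\ref{lem:digits}(a),
\[
\nu_p\binom{D}{\bu}=\sum_{i,\ell}\sigma(u_{i\ell}q^\ell)-e\ \ge\ \sigma(\bs)-e\ \ge\ \sigma(\bar\bs)-e.
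\]
Multiply \eqref{eq:expansion} by $f(\bx)$ and sum over $\bx$. The contribution of each $\bu$ has valuation at least $\Theta$, so $\sum_{\bx}f(\bx)w(\ba,\bx)$ has valuation at least $\min\{\Theta,N+1\}$. Since $N$ is arbitrary, the lemma follows.
\end{proof}

Next we write a monomial as a combination of the functions $w(\ba,\cdot)$. This is the classical double count that inverts the incidence matrix of points and hyperplanes; compare the proof of \cite[Theorem 3.1]{CSX}.

\begin{lemma}\label{lem:inversion}
For $\br\in\cR$ and $\ba\in V$, put
\begin{equation}\label{eq:h}
h_{\br}(\ba)=q\sum_{\by\in V}T(\by)^{\br}w(\ba,\by)-(q-1)\sum_{\by\in V}T(\by)^{\br}.
\end{equation}
Then, for every $\bx\in V$,
\[
\sum_{\ba\in V}h_{\br}(\ba)w(\ba,\bx)=(q-1)^2q^{mk-1}\,T(\bx)^{\br}.
\]
\end{lemma}

\begin{proof}
Note that $T(\bzero)^{\br}=0$. Both sides therefore vanish at $\bx=\bzero$, and for $\bx\ne\bzero$ the left side is
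\[
\sum_{\by\ne\bzero}T(\by)^{\br}\sum_{\ba:\,\langle\ba,\bx\rangle\ne0}\big(q\,w(\ba,\by)-(q-1)\big).
\]
If $\bx$ and $\by$ are linearly independent over $\F_q$, then $\langle\ba,\by\rangle$ takes all values in $\F_q$ equally often in the inner sum. Thus $w(\ba,\by)$ has average $(q-1)/q$, and the inner sum is $0$. There remain the $q-1$ vectors $\by=\lambda\bx$ with $\lambda\in\F_q^\times$. For each of them, the inner sum has $(q-1)q^{mk-1}$ terms, all equal to $1$, and $T(\by)^{\br}=T(\lambda)^{|\br|}T(\bx)^{\br}=T(\bx)^{\br}$.
\end{proof}

\begin{theorem}[Huang--Deng--Hu, {\cite[Theorem 9]{HDH}}]\label{thm:main}
If $C\subseteq\F_q^n$ has a $k\times n$ generalized generator matrix $G=(g_{ij})$ over $\F_{q^m}$, then
\[
\nu_p(C)=\min_{\br\in\cR}\left\{\frac{1}{p-1}\sum_{i=1}^kS_p(r_i)+\nu_p\Big(\sum_{j=1}^n\prod_{i=1}^kT(g_{ij})^{r_i}\Big)-e\right\}.
\]
\end{theorem}

\begin{proof}
Write $\mu_{\br}=\sum_jT(\bg_j)^{\br}$, so that the expression in braces is $\sigma(\br)+\nu_p(\mu_{\br})-e$. Apply Lemma~\ref{lem:bound} with $f(\bx)$ equal to the number of indices $j$ such that $\bg_j=\bx$. It says that the valuation of every weight $\wt(c(\ba))$ is at least the stated minimum.

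For the reverse inequality, fix $\br\in\cR$ and apply Lemma~\ref{lem:bound} with $f(\by)=T(\by)^{\br}$. By Lemma~\ref{lem:digits}(b) and the subadditivity of $\sigma$, the first term of \eqref{eq:h} has valuation at least
\[
\min_{\bs\in\cR}\Big\{\sigma(\bs)+\nu_p\Big(\sum_{\by}T(\by)^{\br+\bs}\Big)\Big\}
\ge\min_{\bs\in\cR}\big\{\sigma(\bs)+emk-\sigma(\br+\bs)\big\}
\ge emk-\sigma(\br).
\]
Lemma~\ref{lem:digits}(b) gives the same bound for the second term. Hence $\nu_p(h_{\br}(\ba))\ge emk-\sigma(\br)$ for every $\ba$. Summing Lemma~\ref{lem:inversion} over $\bx=\bg_1,\ldots,\bg_n$ gives
\begin{equation}\label{eq:moment}
(q-1)^2q^{mk-1}\mu_{\br}=\sum_{\ba\in V}h_{\br}(\ba)\,\wt(c(\ba)).
\end{equation}
Taking valuations, we obtain
\[
emk-e+\nu_p(\mu_{\br})\ \ge\ emk-\sigma(\br)+\nu_p(C),
\]
that is, $\nu_p(C)\le\sigma(\br)+\nu_p(\mu_{\br})-e$.
\end{proof}

\begin{remark}
Let $q=2$, $m=1$ and $\br=(1,1)$, and let $G$ have two rows $a$ and $b$. Then \eqref{eq:moment} is the familiar identity
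\[
2\,|\mathrm{supp}(a)\cap\mathrm{supp}(b)|=\wt(a)+\wt(b)-\wt(a+b).
\]
The second half of the proof thus extends the usual argument that a doubly even binary code is self-orthogonal.
\end{remark}

\begin{corollary}[Ward's criterion, {\cite[Theorem 5.3]{Ward}}, in the form of {\cite[Corollary 12]{HDH}}]
Let $C$ be the $\F_q$-span of the rows of a $k\times n$ matrix over $\F_q$ with columns $\bg_1,\ldots,\bg_n$, and let $t\ge0$ be an integer. Then $p^t$ divides all weights of $C$ if and only if
\[
\nu_p\Big(\sum_{j=1}^nT(\bg_j)^{\br}\Big)\ge t+e-\sigma(\br)
\]
for every $\br\in[0,q-1]^k$ such that $|\br|$ is a positive multiple of $q-1$.
\end{corollary}

\begin{proof}
This is the case $m=1$ of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The proof of Theorem~\ref{thm:main} in \cite{HDH} has three main ingredients: the expansion of an additive character in Gauss sums over a ramified extension of $\mathbb{Q}_p$, Stickelberger's theorem, and the invertibility over $\cO$ of a $Q^k\times Q^k$ matrix of monomials \cite[Lemma 2, Theorem 3 and Lemma 7]{HDH}. The proof above uses none of them, nor does it use Ward's polarization. It never needs the exact valuation of a coefficient of the weight function. The termwise estimate from Legendre's formula suffices for both inequalities.

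The expansion \eqref{eq:expansion} and the double count in Lemma~\ref{lem:inversion} are known techniques, and for $m=1$ our estimate of $h_{\br}$ is essentially the hyperplane case of the bound in \cite[Section 4]{CSX}. Our contribution is to combine them in \eqref{eq:moment}, so that the lower bound proves its own sharpness. The use of duality to turn a one-sided estimate into an equality has a precedent in the textbook proof of Stickelberger's theorem \cite[Chapter 14]{IR}. There the duality is the formula for the product of a Gauss sum and its conjugate, whose role is played here by Lemma~\ref{lem:inversion}.

In \cite[Sections 4 and 5]{HDH}, the criterion is applied to obtain the Delsarte--McEliece theorem and the sharp $p$-divisibility of the number of solutions of Artin--Schreier type equations. Gauss sums enter those deductions only through Theorem~\ref{thm:main}, so both now go through without Stickelberger's theorem, including their sharpness assertions.

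\end{document}
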